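\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
\large\bf SHARP MASS--CHARGE INEQUALITIES FOR DILATONIC BLACK HOLES
AND TODA-TYPE EQUATIONS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A positive energy theorem is proved for gravity coupled to any number of
Maxwell fields and dilatons with arbitrary exponential couplings. The
initial data are either purely electric or maximal, and need not have any
symmetry. The bound comes from a Toda-type variational problem in which the
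negative entries of the Gram matrix $(B_{ss'})$ of the coupling vectors are
replaced by zeros. It follows that the spherically symmetric extremal black
hole has the least possible mass, for all charges, if and only if all
$B_{ss'}\ge0$. The bound is sharp for these models, for all models with two
charges, and for all models related to Lie algebras. For maximal dyonic
data in Einstein--Maxwell--dilaton theory with coupling $a$, the infimum of
the mass is the mass of the extremal dyon if $a\le1$, and is
$(|Q|+|P|)/\sqrt{1+a^2}$ if $a\ge1$. For $aQP\ne0$ this strictly improves
the bound of Gibbons, Kastor, London, Townsend and Traschen.
\end{abstract}

\hspace{1cm}PACS numbers: 04.20.Ex, 04.50.+h, 04.70.Bw, 02.30.Hq.

\section{Introduction}

Lower bounds for the mass in terms of the charges are basic in supergravity
and in work on the weak gravity conjecture \cite{HHRR}. In
Einstein--Maxwell theory the sharp bound follows from Witten's spinor method
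\cite{W,GH,GHHP}; see \cite{Ra,OA} for recent refinements. For the theory
with a dilaton,
\begin{equation}\label{emd}
 {\cal L}=R-2(\partial\phi)^2-e^{-2a\phi}F_{\mu\nu}F^{\mu\nu},\qquad a\ge0,
\end{equation}
Gibbons, Kastor, London, Townsend and Traschen \cite{GKLTT} proved that the
mass $M$ and the electric and magnetic charges $Q,P$ obey
\begin{equation}\label{old}
 M\ge \sqrt{Q^2+P^2}\big/\sqrt{1+a^2}.
\end{equation}
This is sharp if $aQP=0$. Otherwise the static extremal dyons lie strictly
above it, a discrepancy analysed by Nozawa \cite{No}. Rasheed \cite{Ras}
conjectured a replacement, but his formula is not exact even for the
spherically symmetric dyons \cite{GGLP}. The case $a=1$ is special, being
related to a supersymmetric model with two vector fields \cite{KLOPV}. For
$a\ne0,1$ we know of no improvement of (\ref{old}) for data without symmetry.

The same question arises with several Maxwell fields. Outside the
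supersymmetric cases the extremality bound is computed from spherically
symmetric solutions \cite{FGK,HHRR}. Alim, Heidenreich and Rudelius
\cite{AHR} point out that the absence of lighter non-spherical black holes is
an assumption. The mass function of the spherical solutions and the sign of
the force between them were studied in \cite{CCPS1,CCPS2,Zh}. In particular,
an extremal black hole can be heavier than its separated constituents
\cite{GGLP}.

Our starting point is an idea of Ivashchuk and Melnikov \cite{IM}. They
showed that for nearly arbitrary couplings, integrable or not, a spherically
symmetric black hole is described by a boundary value problem for Toda-type
equations. The couplings enter only through a matrix of scalar products
$(B_{ss'})$. In the extremal case (see also \cite{LMMP}) the problem reads
\begin{equation}\label{toda}
 \frac{d^2}{dt^2}\ln H_s=-B_{ss}\,q_s^2\prod_{s'\in S}H_{s'}^{-A_{ss'}},
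 \qquad A_{ss'}=\frac{2B_{ss'}}{B_{s's'}},
\end{equation}
\begin{equation}\label{bc}
 {\bf (i)}\ \ H_s(0)=1,\qquad
 {\bf (ii)}\ \ \frac{d}{dt}\ln H_s\to0\ \ \mbox{as } t\to+\infty .
\end{equation}
Here $q_s$ are the charges and $t$ is a harmonic radial coordinate.

Here we use this problem as a comparison model for initial data with no
symmetry. In Sect.~2 the extremal mass is written as the value $W_B(q)$ of a
variational problem which makes sense for any symmetric matrix. In Sect.~3
arbitrary fields are compared with this problem. In Sect.~4 we deduce that
the energy $E$ and the momentum $p$ satisfy
\begin{equation}\label{main}
 E\ge\sqrt{|p|^2+W_{B^+}(q)^2},\qquad B^+_{ss'}=\max(B_{ss'},0),
\end{equation}
and study when this is sharp. Sect.~5 gives the sharp form of (\ref{old})
for maximal data and every $a$, together with other examples.

Several tools are borrowed. The duality between exponential functionals and
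entropy, and the role of the signs of the interaction matrix, are familiar
from Liouville systems \cite{CSW,SW}. Equilibrium potentials and Thomson's
principle are classical \cite{PS}. Producing a vector field by the
Hahn--Banach theorem is the continuous max-flow min-cut argument \cite{St}.
The last step is the argument of Gibbons and Hull \cite{GH}. The new element
is the electric field to which their argument is applied. It is built from
the whole data set and is not a local expression in the fields.

\section{The model and extremal Toda solutions}

\subsection{Initial data}

The Lagrangian in $n+1\ge4$ dimensions is
\begin{equation}\label{act}
 {\cal L}=R-\partial_\mu\vp\cdot\partial^\mu\vp
 -\frac12\sum_{s\in S}e^{2\lambda_s\cdot\vp}F^s_{\mu\nu}F^{s\,\mu\nu},
\end{equation}
where $S$ is finite and $\vp,\lambda_s\in\R^l$. Let $\omega$ be the area of
the unit sphere $S^{n-1}$. We put $\kappa=2(n-1)\omega$ and
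\begin{equation}\label{B}
 c=\frac{n-2}{n-1},\qquad \alpha_s=(\sqrt c,-\lambda_s)\in\R^{1+l},\qquad
 B_{ss'}=\alpha_s\cdot\alpha_{s'}=c+\lambda_s\cdot\lambda_{s'} .
\end{equation}
This is the matrix of \cite{IM} for $0$-branes. It may be degenerate.

A data set consists of a Riemannian $n$-manifold $(\Sigma,g)$, a second
fundamental form $k$, the scalars $\vp$, their momenta $\Pi$, and electric
flux densities $\cE_s$ with $\dv\cE_s=0$. All fields are smooth. We write
\[
 2\mu=R_g-|k|^2+(\tr k)^2,\qquad J=\dv(k-g\tr k),\qquad
 \rho=\sum_s e^{-2\lambda_s\cdot\vp}|\cE_s|^2 .
\]
The data are called {\em admissible} if they obey two restrictions.

\stat{Restriction 1.} {\em $\Sigma$ is connected, spin and complete as a
metric space. Its boundary is compact, possibly empty, and each component
obeys $H_\partial\pm\tr_\partial k\le0$ for one choice of sign. Here
$H_\partial$ is the mean curvature for the normal $\nu$ pointing into
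$\Sigma$. There is an asymptotically flat end $\Sigma_\infty$, on which $\mu$
and $J$ are integrable and, for some $\tau>(n-2)/2$,}
\[
 g_{ij}-\delta_{ij}=O_2(r^{-\tau}),\quad k=O_1(r^{-1-\tau}),\quad
 \vp=O_1(r^{-\tau}),\quad \cE_s=O(r^{1-n}).
\]

\stat{Restriction 2.} {\em Everywhere on $\Sigma$}
\begin{equation}\label{dec}
 2\mu-|\Pi|^2-|\nabla\vp|^2-\rho\ \ge\ 2\,|J-\Pi\cdot d\vp| .
\end{equation}

Nothing is required of the other ends. The charge $q_s$ is the flux of
$\cE_s$ through a large sphere in $\Sigma_\infty$. The ADM energy and
momentum are
\[
 E=\frac1\kappa\lim\oint(\partial_jg_{ij}-\partial_ig_{jj})\,dS^i,\qquad
 p_i=\frac2\kappa\lim\oint(k_{ij}-g_{ij}\tr k)\,dS^j .
\]

\stat{Remark 1.} Condition (\ref{dec}) holds for purely electric solutions
of the constraints, and allows extra neutral matter obeying the dominant
energy condition. On a maximal slice ($\tr k=0$) with $H_\partial\le0$,
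magnetic fields are allowed as well. Indeed, the Hamiltonian constraint gives
$R_g\ge|\nabla\vp|^2+\rho$, so setting $k$ and $\Pi$ to zero produces
admissible data with the same $E$ and $q$. For $n=3$ the magnetic field of
$F^s$ is divergence-free and may be counted as one more flux density, with
coupling $-\lambda_s$.

\subsection{The extremal mass}

Fix $q=(q_s)$. A {\em profile} is a set of continuous compactly supported
functions $\Lambda_s\ge0$ on $[0,\infty)$, with $\Lambda_s=0$ if $q_s=0$. Put
$w_s(t)=\int_t^\infty\Lambda_s$. For a symmetric matrix $C$ define
\begin{equation}\label{F}
 \cF_C(\Lambda)=\int_0^\infty\Bigl[\sum_s\Lambda_s\Bigl(1-\ln\frac{\Lambda_s}{q_s^2}\Bigr)
 -\sum_{s,s'}C_{ss'}w_sw_{s'}\Bigr]dt,\qquad
 W_C(q)=\frac1\kappa\sup_\Lambda\cF_C(\Lambda),
\end{equation}
with $0\ln0=0$. Clearly $0\le W_{B^+}\le W_B$, and $W_C$ is a sum over the
blocks when $C$ is block-diagonal. We shall use the elementary inequality
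\begin{equation}\label{young}
 q_s^2e^{2\eta}-2\Lambda\eta\ge\Lambda\bigl(1-\ln(\Lambda/q_s^2)\bigr),
 \qquad \Lambda\ge0,\ \eta\in\R,
\end{equation}
which is an equality for $\Lambda=q_s^2e^{2\eta}$.

\stat{Proposition 1.} {\em Let $q\ne0$. The Toda-type action
\[
 I(x)=\int_0^\infty\Bigl(|\dot x|^2+\sum_sq_s^2e^{2y_s}\Bigr)dt,\qquad
 y_s=\alpha_s\cdot x,
\]
has a unique minimizer among curves $x:[0,\infty)\to\R^{1+l}$ with $x(0)=0$.
Put $\Lambda_s=q_s^2e^{2y_s}$ and $w_s=\int_t^\infty\Lambda_s$. Then
\begin{equation}\label{first}
 \dot x=-\sum_sw_s\alpha_s,\qquad |\dot x|^2=\sum_s\Lambda_s=O(t^{-2}),\qquad
 I(x)=2\sum_sw_s(0)=\kappa W_B(q).
\end{equation}
Moreover, $\cF_B(\Lambda)=\kappa W_B(q)$, and $\Lambda$ is a limit of
profiles along which every term of (\ref{F}) converges.}

\stat{Proof.} The action is finite for $x=(-c^{-1/2}\ln(1+t),0)$. Along a
minimizing sequence $\dot x$ is bounded in $L^2$. Weak compactness and
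Fatou's lemma give a minimizer, which is unique by strict convexity. It
solves $\ddot x=\sum_s\Lambda_s\alpha_s$. Since $\Lambda_s\in L^1$ and
$\dot x\in L^2$, we have $\dot x\to0$, which gives the first formula. The
first integral $|\dot x|^2-\sum_s\Lambda_s$ is integrable, hence zero. Thus
$I(x)=2w(0)$, where $w=\sum_sw_s$.

The first component of $\dot x$ is $-\sqrt c\,w$, so
$-\dot w=|\dot x|^2\ge cw^2$. Therefore $w=O(t^{-1})$,
$\Lambda_s=O(t^{-2})$ and $y_s=O(\ln t)$.

For any profile $\tilde\Lambda$, expand
$|\dot x+\sum_s\tilde w_s\alpha_s|^2\ge0$ and integrate by parts:
\[
 \int|\dot x|^2dt\ge-2\sum_s\int\tilde\Lambda_sy_s\,dt
 -\sum_{s,s'}B_{ss'}\int\tilde w_s\tilde w_{s'}\,dt .
\]
With (\ref{young}) this gives $I(x)\ge\cF_B(\tilde\Lambda)$. Both steps are
equalities for $\tilde\Lambda=\Lambda$. The decay estimates justify the
integration by parts in this case, and they give dominated convergence when
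$\Lambda$ is cut off at large $t$. \hfill$\square$

\medskip
The functions $H_s=\exp(B_{ss}\int_0^tw_s)$ solve
(\ref{toda})--(\ref{bc}). For a single non-zero charge $q_s$ we find
\begin{equation}\label{one}
 \Lambda_s=\frac{q_s^2}{(1+\sqrt{B_{ss}}\,|q_s|t)^2},\qquad
 W_B=\frac{2|q_s|}{\kappa\sqrt{B_{ss}}} .
\end{equation}

To see that $W_B$ is a mass, consider data with $k=0$, $\Pi=0$,
$g=u^{4/(n-2)}dz\cdot dz$ and $\cE_s=u^{-2n/(n-2)}Y_s$, where $z\in\R^n$ and
the $Y_s$ are divergence-free in the flat metric. Condition (\ref{dec})
becomes
\begin{equation}\label{lich}
 -\frac4c\,\Delta u\ge|\partial\vp|^2u
 +\sum_se^{-2\lambda_s\cdot\vp}|Y_s|^2u^{-3},
\end{equation}
with flat norms and Laplacian. Write the minimizer as $x=(U/\sqrt c,\vp)$ and
put
\begin{equation}\label{ext}
 t=\frac1{(n-2)\omega|z|^{n-2}},\qquad u=e^{-U/2},\qquad Y_s=-q_s\partial t .
\end{equation}
By (\ref{first}), $-4\ddot u/(cu)=|\dot\vp|^2+\sum_s\Lambda_s$. Hence
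(\ref{lich}) is an equality, and
\[
 E=\frac{2\dot u(0)}{(n-2)\omega}=W_B(q).
\]
These are the data of the static extremal solution with lapse $e^U$. As
usual, we call it the extremal black hole even when $z=0$ is singular.

\stat{Remark 2.} The metric is complete at $z=0$ if
$u^2\ge{\rm const}\cdot t$. This holds when $\sum_s\theta_s\lambda_s=0$ for
some weights $\theta_s\ge0$ with sum $1$, supported where $q_s\ne0$. Indeed,
then $u^{-4}=\prod_s(\Lambda_s/q_s^2)^{\theta_s}=O(t^{-2})$. In this case the
extremal black hole is itself admissible.

\section{Comparison with the Toda chain}

\subsection{An inequality with an arbitrary weight}

Let $\Omega$ be a compact connected Riemannian manifold with boundary
$\Gamma_0\sqcup\Gamma_1$, where $\Gamma_0\ne\emptyset$. Let $\cE_s$ be smooth
divergence-free fields with outward fluxes $q_s$ through $\Gamma_0$. Let
$\sigma$ be a measurable function lying between two positive constants.

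\stat{Proposition 2.} {\em Let $x:\Omega\to\R^{1+l}$ be Lipschitz, and put
$y_s=\alpha_s\cdot x$. Suppose that $x=0$ on $\Gamma_0$ and that all
$y_s<-L<0$ on $\Gamma_1$. Then every profile $\Lambda$ supported in $[0,T]$
satisfies}
\begin{equation}\label{cmp}
 \int_\Omega\Bigl(\sigma|\nabla x|^2+\sigma^{-1}\sum_se^{2y_s}|\cE_s|^2\Bigr)
 \ge\cF_{B^+}(\Lambda)-Te^{-2L}\sum_sq_s^2 .
\end{equation}

\stat{Proof.} Indices with $q_s=0$ may be dropped. Let ${\cal H}$ be the
Hilbert space of $H^1$ functions vanishing on $\Gamma_0$, with the product
$(f,f')=\int\sigma\nabla f\cdot\nabla f'$.

{\em Step 1. Rearrangement.} Introduce the measures
$dm_s=q_s^{-2}\sigma^{-1}|\cE_s|^2d{\rm vol}$. For $t>0$ put
\[
 \eta_s(t)=\min\{\eta\ge-L:\ m_s(y_s>\eta)\le t\}.
\]
This function is bounded and non-increasing. For $\eta\ge-L$ the set
$\{t:\eta_s(t)>\eta\}$ has length $m_s(y_s>\eta)$. Integrating over the
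levels $\eta$ we get
\begin{equation}\label{layer}
 \int_\Omega\sigma^{-1}e^{2y_s}|\cE_s|^2\ge
 q_s^2\int_0^Te^{2\eta_s(t)}dt-q_s^2Te^{-2L}.
\end{equation}

{\em Step 2. Equilibrium potentials.} We construct $f_{s,t}\in{\cal H}$ such
that
\begin{equation}\label{pot}
 (f_{s,t},y_s)\le\eta_s(t),\qquad 0\le(f_{s,t},f_{s',t'})\le\min(t,t')
\end{equation}
for all $s,s',t,t'$. If $\eta_s(t)\ge0$, take $f_{s,t}=0$. Otherwise the
compact set $G=\{y_s\le\eta_s(t)\}$ is disjoint from $\Gamma_0$ and contains
a neighbourhood of $\Gamma_1$. Let $h\in{\cal H}$ minimize $(h,h)$ subject to
$h\ge1$ a.e.\ on $G$. Truncation shows that $0\le h\le1$, so $h=1$ and
$\nabla h=0$ a.e.\ on $G$. The divergence theorem and the Cauchy--Schwarz
inequality give
\[
 q_s^2=\Bigl(\int_{\Omega\setminus G}\cE_s\cdot\nabla h\Bigr)^2
 \le(h,h)\,q_s^2\,m_s(\Omega\setminus G)\le(h,h)\,q_s^2\,t .
\]
Hence $f_{s,t}=h/(h,h)$ obeys $0\le f_{s,t}\le t$.

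If $f\in{\cal H}$ and $f\ge0$ on $G$, then $h+\eps f$ is a competitor for all
$\eps>0$, so $(h,f)\ge0$. Applying this to $f-b_1h$ and $b_2h-f$, we see that
\[
 b_1\le f\le b_2\ \mbox{ on }G\quad\Longrightarrow\quad
 b_1\le(f_{s,t},f)\le b_2 .
\]
Taking $f=y_s$ and $f=f_{s',t'}$, and using the symmetry of the product, we
obtain (\ref{pot}).

{\em Step 3. Duality.} Put $t_j=jT/N$ and $\ell_{sj}=\Lambda_s(t_j)T/N$ for
$j=1,\dots,N$. Expand
$\|x+\sum_{s,j}\ell_{sj}f_{s,t_j}\alpha_s\|^2\ge0$. By (\ref{pot}),
\[
 \int_\Omega\sigma|\nabla x|^2\ge-2\sum_{s,j}\ell_{sj}\eta_s(t_j)
 -\sum_{s,s',j,j'}B^+_{ss'}\,\ell_{sj}\ell_{s'j'}\min(t_j,t_{j'}).
\]
Here the upper bound for $(f_{s,t},f_{s',t'})$ is used when $B_{ss'}>0$, and
the lower bound when $B_{ss'}<0$. Let $N\to\infty$ and note that
$\iint\min(t,t')\Lambda_s(t)\Lambda_{s'}(t')\,dt\,dt'=\int w_sw_{s'}dt$. We get
\[
 \int_\Omega\sigma|\nabla x|^2\ge-2\sum_s\int_0^T\Lambda_s\eta_s\,dt
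 -\sum_{s,s'}B^+_{ss'}\int_0^Tw_sw_{s'}\,dt .
\]
Adding (\ref{layer}) for all $s$ and using (\ref{young}) gives (\ref{cmp}).
\hfill$\square$

\subsection{The auxiliary electric field}

Now take admissible data and write $W=W_{B^+}(q)$. Let $\cV$ be the space of
locally Lipschitz functions $V$ on $\Sigma$ which vanish on $\partial\Sigma$,
equal a constant $V_\infty$ for large $r$ in $\Sigma_\infty$, and have compact
support outside $\Sigma_\infty$.

\stat{Proposition 3.} {\em There are a measurable vector field $X$ and a
measurable $\R^l$-valued vector field $Z$ such that
\begin{equation}\label{XZ1}
 c|X|^2+|Z|^2\le\rho\quad\mbox{a.e.,}
\end{equation}
\begin{equation}\label{XZ2}
 2\int_\Sigma(X\cdot\nabla V+VZ\cdot\nabla\vp)=\kappa WV_\infty
 \quad\mbox{for all }V\in\cV .
\end{equation}}

\stat{Proof.} We first show that
\begin{equation}\label{L1}
 {\cal N}(V):=\int_\Sigma\sqrt\rho\,\sqrt{c^{-1}|\nabla V|^2+V^2|\nabla\vp|^2}
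 \ \ge\ \frac\kappa2W|V_\infty| .
\end{equation}
The integral is finite by Restriction 1. Passing to $|V|$ and rescaling, we
may assume $V\ge0$ and $V_\infty=1$.

Take $R$ so large that $V=1$ for $r\ge R/2$. Choose a compact connected
smooth domain $\Omega\subset\Sigma$ whose boundary consists of
$\Gamma_0=\{r=R\}$ and of a part $\Gamma_1$ on which $V=0$. Cut $\vp$ off in
the shell $R/2\le r\le R$, so that it vanishes on $\Gamma_0$. The new
integrand in the shell is $O(R^{-n-\tau})$. So the integral in (\ref{L1}),
taken over $\Omega$ with the modified $\vp$, is at most
${\cal N}(V)+O(R^{-\tau})$.

For small $\delta>0$ put
\[
 V_\delta=\max(V,\delta),\qquad x=(c^{-1/2}\ln V_\delta,\vp),\qquad
 \hat\rho=\sum_se^{2y_s}|\cE_s|^2=V_\delta^2\rho .
\]
Then $x=0$ on $\Gamma_0$ and $y_s\le\ln\delta+{\rm const}$ on $\Gamma_1$.
Apply Proposition 2 with
$\sigma=[(\hat\rho+\eps)/(|\nabla x|^2+\eps)]^{1/2}$. The left side of
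(\ref{cmp}) is at most
$2\int_\Omega[(\hat\rho+\eps)(|\nabla x|^2+\eps)]^{1/2}$. As $\eps\to0$ this
tends to
\[
 2\int_\Omega\sqrt\rho\,\sqrt{c^{-1}|\nabla V_\delta|^2+V_\delta^2|\nabla\vp|^2}.
\]
Now let $\delta\to0$, so that $L\to\infty$, and then let $R\to\infty$. We
find $2{\cal N}(V)\ge\cF_{B^+}(\Lambda)$ for every profile. This is (\ref{L1}).

The fields $\sqrt\rho\,(c^{-1/2}\nabla V,\,V\nabla\vp)$, $V\in\cV$, form a
linear subspace of $L^1$. By (\ref{L1}), the number $\kappa WV_\infty/2$ is a
well-defined linear functional on this subspace, of norm at most $1$. By the
Hahn--Banach theorem it is represented by a pair $(X',Z')\in L^\infty$ with
$|X'|^2+|Z'|^2\le1$. Put $X=\sqrt{\rho/c}\,X'$ and $Z=\sqrt\rho\,Z'$.
\hfill$\square$

\section{The mass bound}

\subsection{Proof of the inequality}

We recall the facts about Witten's method that are needed
\cite{W,GHHP,BC,Lee}. On spacetime spinors over $\Sigma$, Clifford
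multiplication satisfies $e_ie_j+e_je_i=-2\delta_{ij}$, $e_0^2=1$ and
$e_0e_i=-e_ie_0$. The $e_i$ are skew-Hermitian and $e_0$ is Hermitian. Put
\[
 \tilde\nabla_i=\nabla_i+\tfrac12k_{ij}e_je_0,\quad
 \cD=e_i\tilde\nabla_i,\quad
 V=\langle\psi,e_0\psi\rangle,\quad K_i=\langle\psi,e_ie_0\psi\rangle .
\]
The Hermitian matrix $b_0e_0+b_ie_ie_0$ is traceless and has square
$b_0^2+\sum_i b_i^2$. Hence $V^2+|K|^2\le|\psi|^4$. Also
$\nabla_iV=2\,{\rm Re}\langle\tilde\nabla_i\psi,e_0\psi\rangle$.

A smooth $\psi$ is a {\em test spinor} if it equals a constant $\psi_\infty$
for large $r$ (in the orthonormalized coordinate frame), has compact support
outside $\Sigma_\infty$, and obeys $\nu e_0\psi=\pm\psi$ on $\partial\Sigma$,
with the signs of Restriction 1. Since $e_0$ anticommutes with $\nu e_0$, we
have $V=0$ on $\partial\Sigma$. Thus $V\in\cV$. The two facts are as follows.

{\bf (a)} Every test spinor satisfies the Witten identity
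\begin{multline}\label{wit}
 \kappa(E|\psi_\infty|^2+p\cdot K_\infty)
 =\int_\Sigma\Bigl[4\bigl(|\tilde\nabla\psi|^2-|\cD\psi|^2\bigr)
 +2\bigl(\mu|\psi|^2+J\cdot K\bigr)\Bigr]\\
 -2\oint_{\partial\Sigma}(H_\partial\pm\tr_\partial k)|\psi|^2 .
\end{multline}

{\bf (b)} The boundary condition is elliptic and self-adjoint for $\cD$. That
is, let $\zeta,\xi\in L^2_{loc}$ and
$\int\langle\zeta,\cD\psi\rangle=\int\langle\xi,\psi\rangle$ for all
compactly supported test spinors. Then $\zeta\in H^1_{loc}$ up to the
boundary, $\cD\zeta=\xi$, and $\zeta$ obeys the boundary condition.

\stat{Theorem 1.} {\em All admissible data satisfy
$E\ge\sqrt{|p|^2+W_{B^+}(q)^2}$.}

\stat{Proof.} Take $X$ and $Z$ from Proposition 3 and define
\[
 \hat\nabla_i\psi=\tilde\nabla_i\psi+\beta_i,\qquad
 \beta_i=-\frac12\Bigl(X_i+\frac{e_iX}{n-1}\Bigr)e_0\psi,\qquad
 \hat\cD=e_i\hat\nabla_i=\cD+\frac{Xe_0}{2(n-1)} .
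\]
The added term in $\hat\cD$ is Hermitian and locally bounded. One checks that
\[
 \beta_i+e_ie_j\beta_j=-\tfrac12X_ie_0\psi,\qquad
 {\rm Re}\,\langle\beta_i,-\tfrac12X_ie_0\psi\rangle=\tfrac c4|X|^2|\psi|^2 .
\]
For any spinors $\gamma_i$ we have
$\sum|\gamma_i|^2-|e_i\gamma_i|^2=\langle\gamma_i,\gamma_i+e_ie_j\gamma_j\rangle$.
Polarizing this form gives the pointwise identity
\begin{equation}\label{alg}
 4\bigl(|\tilde\nabla\psi|^2-|\cD\psi|^2\bigr)
 =4\bigl(|\hat\nabla\psi|^2-|\hat\cD\psi|^2\bigr)
 +2X\cdot\nabla V-c|X|^2|\psi|^2 .
\end{equation}
No derivative of $X$ is involved.

Insert (\ref{alg}) into (\ref{wit}) and drop the non-negative boundary term.
Using (\ref{dec}), (\ref{XZ1}) and (\ref{XZ2}) we obtain
\[
 \kappa(E|\psi_\infty|^2+p\cdot K_\infty-WV_\infty)
 \ge4\int_\Sigma\bigl(|\hat\nabla\psi|^2-|\hat\cD\psi|^2\bigr)+\int_\Sigma\Theta,
\]
where
\[
 \Theta=(|\Pi|^2+|Z|^2+|\nabla\vp|^2)|\psi|^2
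 +2\Pi\cdot d\vp(K)-2VZ\cdot\nabla\vp .
\]
Since $V^2+|K|^2\le|\psi|^4$, the sum of the last two terms is at most
$2|\nabla\vp|\sqrt{|\Pi|^2+|Z|^2}\,|\psi|^2$ in absolute value. Hence
$\Theta\ge0$, and
\begin{equation}\label{key}
 \kappa(E|\psi_\infty|^2+p\cdot K_\infty-WV_\infty)
 \ge4\|\hat\nabla\psi\|_{L^2}^2-4\|\hat\cD\psi\|_{L^2}^2 .
\end{equation}
Both norms are finite, because $\tau>(n-2)/2$ and $X=O(r^{1-n})$. For
$\psi_\infty=0$ we get $\|\hat\nabla\psi\|\le\|\hat\cD\psi\|$. By density
this holds for all compactly supported $H^1$ spinors obeying the boundary
condition.

We claim that $\hat\cD$ maps the compactly supported test spinors onto a
dense subspace of $L^2$. Let $\zeta\in L^2$ be orthogonal to this subspace.
By (b), $\zeta\in H^1_{loc}$ obeys the boundary condition and
$\hat\cD\zeta=0$. Completeness provides compactly supported cut-offs
$\chi_j$, equal to $1$ on sets exhausting $\Sigma$, with
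$|\nabla\chi_j|\le1/j$. Then
\[
 \|\hat\nabla(\chi_j\zeta)\|\le\|\hat\cD(\chi_j\zeta)\|\le\|\zeta\|/j,
\]
so $\hat\nabla\zeta=0$. It follows that
$|\nabla\ln(|\zeta|+\delta)|\le{\rm const}\,(|k|+|X|)$ for every $\delta>0$.
The right side is locally bounded, and on $\Sigma_\infty$ it decays faster
than $r^{-1-\eps}$ for some $\eps>0$. So either $\zeta=0$, or $|\zeta|$ has a
positive lower bound on $\Sigma_\infty$. The latter contradicts
$\zeta\in L^2$, and the claim follows.

Consequently, for each $\psi_\infty$ there are test spinors with
$\|\hat\cD\psi\|$ arbitrarily small. So the left side of (\ref{key}) is
non-negative. It remains to choose $\psi_\infty$ to be an eigenvector of
$p_ie_ie_0-We_0$ with eigenvalue $-\sqrt{|p|^2+W^2}$. \hfill$\square$

\subsection{Sharpness}

Let $M(q)$ be the infimum of $\sqrt{E^2-|p|^2}$ over admissible data with
charges $q$.

\stat{Proposition 4.} {\em If $q=q^{(1)}+\dots+q^{(N)}$, then there are
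admissible data with $k=0$, $\Pi=0$, charges $q$ and energy arbitrarily close
to $\sum_iW_B(q^{(i)})$.}

\stat{Proof.} We may assume that all $q^{(i)}\ne0$. Let
$(\bar u_i,\vp_i)$ be the solution (\ref{ext}) with charges $q^{(i)}$. For
small $\delta>0$ put
\[
 u_i=\bar u_i\Bigl(1+\delta\int_0^t\bar u_i^{-2}dt\Bigr).
\]
Then $\ddot u_i/u_i=\ddot{\bar u}_i/\bar u_i$ and $u_i\ge\bar u_i\ge1$, so
$u_i$ satisfies (\ref{lich}). Its mass is $W_B(q^{(i)})+O(\delta)$. Since
$\bar u_i$ increases, $u_i^2\ge\bar u_iu_i\ge\delta t$. This gives
completeness at the centre.

Fix points $\hat z_i\in\R^n$ at mutual distances at least $4$. Let $\hat Y_i$
be the Coulomb field of unit flux centred at $\hat z_i$, modified in the balls
$|z-\hat z_j|<2$, $j\ne i$, so that it vanishes for $|z-\hat z_j|\le1$ and
remains divergence-free. This is done by cutting off a local potential of its
flux form.

For large $R$, centre $u_i$ and $\vp_i$ at $z_i=R\hat z_i$ and put
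\[
 Y_s=R^{1-n}\sum_iq_s^{(i)}\hat Y_i(z/R),\qquad
 \vp=\sum_i\chi(|z-z_i|/R)\,\vp_i,
\]
\[
 u=1+(1+\delta)\sum_i(u_i-1)+C_0R^{4-2n}\Psi(z/R).
\]
Here $\chi$ is a cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$,
and $\Psi>0$ is the decaying solution of $-\Delta\Psi=(1+|z|^2)^{1-n}$. Every
term of $u$ is superharmonic.

In the ball $|z-z_i|\le R$, the fields $\vp$ and $Y_s$ are those of the
$i$-th solution, and $u=(1+\delta)u_i-\delta+O(R^{2-n})$. For large $R$ we
thus have $u_i\le u\le(1+\delta)u_i$ and $-\Delta u\ge-(1+\delta)\Delta u_i$.
This gives (\ref{lich}) in the ball.

Outside these balls $1\le u\le2$ for large $R$. The right side of
(\ref{lich}) is at most ${\rm const}\,(R^2+|z|^2)^{1-n}$ there, with a constant
independent of $R$ and $C_0$. On the other hand,
$-\Delta u\ge C_0(R^2+|z|^2)^{1-n}$. So (\ref{lich}) holds if we choose $C_0$
large and then $R$ large.

The resulting data on $\R^n\setminus\{z_i\}$ are complete and admissible.
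Their energy is $\sum_iW_B(q^{(i)})+O(\delta)+O(R^{2-n})$. \hfill$\square$

\stat{Theorem 2.} {\em For all couplings, $W_{B^+}(q)\le M(q)\le W_B(q)$.

{\bf (i)} Let $S=S_1\sqcup\dots\sqcup S_N$, with $B_{ss'}\ge0$ inside each
block and $B_{ss'}\le0$ between different blocks. Let $q^{(i)}$ be the part
of $q$ in $S_i$. Then
\[
 M(q)=W_{B^+}(q)=\sum_iW_B(q^{(i)}).
\]

{\bf (ii)} $M(q)=W_B(q)$ for all $q$ if and only if $B_{ss'}\ge0$ for all
$s,s'$.}

\stat{Proof.} The two bounds are Theorem 1 and Proposition 4 with $N=1$. In
case (i), the matrix $B^+$ is block-diagonal and agrees with $B$ on the
blocks. So $W_{B^+}(q)=\sum_iW_B(q^{(i)})$, and Proposition 4 shows that this
value is approached. Taking one block gives the ``if'' part of (ii).

Conversely, let $B_{12}<0$, and let only $q_1$ and $q_2$ be non-zero. Insert
the two functions (\ref{one}) into (\ref{F}), approximating them by profiles
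as in Proposition 1. Then, by Proposition 4,
\[
 W_B(q)\ge W_B(q_1,0)+W_B(0,q_2)-\frac{2B_{12}}\kappa\int_0^\infty w_1w_2\,dt>M(q).
\]
\hfill$\square$

\stat{Remark 3.} If all $B_{ss'}\ge0$, Theorem 1 and Proposition 4 give
$W_B(q+q')\le W_B(q)+W_B(q')$. So for any number of fields the extremal mass
is a convex function of the charges. The case of two fields is studied in
\cite{CCPS2,Zh}.

\section{Some examples}

\subsection{Dyons in Einstein--Maxwell--dilaton theory}

Consider the theory (\ref{emd}), with electric field ${\bf E}$ and magnetic
field ${\bf B}$. Following Remark 1, we put $n=3$ and
\[
 \vp=\sqrt2\,\phi,\quad \cE_1=\sqrt2\,e^{-2a\phi}{\bf E},\quad
 \cE_2=\sqrt2\,{\bf B},\quad \lambda_2=-\lambda_1=a/\sqrt2 .
\]
Then $q=4\sqrt2\,\pi\,(Q,P)$ and
\[
 B_{11}=B_{22}=\tfrac12(1+a^2),\qquad B_{12}=\tfrac12(1-a^2).
\]
By Proposition 1, the mass of the extremal dyon is
\[
 m_a(Q,P)=\frac12\min_{U(0)=\phi(0)=0}\int_0^\infty
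 \Bigl[\dot U^2+\dot\phi^2+e^{2U}\bigl(Q^2e^{2a\phi}+P^2e^{-2a\phi}\bigr)\Bigr]dt .
\]

\stat{Corollary 1.} {\em Consider maximal data for (\ref{emd}), possibly with
neutral matter of non-negative energy density. Let them obey Restriction 1,
with $H_\partial\le0$ as the boundary condition. Then
\begin{equation}\label{dyon}
 E\ge\begin{cases} m_a(Q,P), & 0\le a\le1,\\[3pt]
 (|Q|+|P|)/\sqrt{1+a^2}, & a\ge1.\end{cases}
\end{equation}
Both bounds are sharp. For $a\le1$ and $QP\ne0$ the extremal dyon attains
equality.}

\stat{Proof.} Use Remark 1, Theorem 2(i) and (\ref{one}), with one block for
$a\le1$ and two blocks for $a\ge1$. The last statement follows from Remark 2.
\hfill$\square$

\medskip
The bounds remain sharp if the extra matter must obey the dominant energy
condition. In the data of Proposition 4, the Poynting vector vanishes inside
the balls. Outside them it is at most ${\rm const}\,(R^2+|z|^2)^{-2}$, which
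is absorbed by increasing $C_0$. If ${\bf E}\times{\bf B}=0$ and the extra
matter obeys the dominant energy condition, then Theorem 1 applies directly.
In this case maximality is not needed, the boundary condition is that of
Restriction 1, and (\ref{dyon}) holds for $\sqrt{E^2-|p|^2}$.

For $aQP\ne0$, (\ref{dyon}) is strictly stronger than (\ref{old}). This is
evident for $a\ge1$. For $0<a<1$, let $C$ be the matrix with all entries
$(1+a^2)/2$, which corresponds to $\lambda_1=\lambda_2$. The right side of
(\ref{old}) equals $W_C(q)$. Since $B_{12}<C_{12}$, inserting the optimal
$\Lambda$ for $C$ into $\cF_B$ gives $W_B>W_C$.

For example, let $|Q|=|P|$. Uniqueness of the minimizer gives $\phi=0$, so
$m_a=\sqrt2\,|Q|$. For $a\le1$ we get $E\ge\sqrt2\,|Q|$, which exceeds
(\ref{old}) by the factor $\sqrt{1+a^2}$.

Rasheed's expression \cite{Ras,No} is
\[
 (1+a^2)^{-1/2}\bigl(|Q|^\gamma+|P|^\gamma\bigr)^{1/\gamma},\qquad
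 \gamma=\frac2{1+\log_2(1+a^2)} .
\]
For $a>1$ we have $\gamma<1$. By Corollary 1, this expression is then not a
lower bound for initial data when $QP\ne0$.

\subsection{Kaluza--Klein model}

For $a=\sqrt3$, $(A_{ss'})$ is the Cartan matrix of $A_2$. For maximal data
the sharp bound is
\[
 E\ge\tfrac12(|Q|+|P|).
\]
For $QP\ne0$ it lies strictly between the supersymmetric bound
$\frac12\sqrt{Q^2+P^2}$ \cite{GP} and the mass
$\frac12(|Q|^{2/3}+|P|^{2/3})^{3/2}$ of the extremal $A_2$-dyon \cite{Ras}.
Thus no maximal data set of the above class is lighter than an extremal
electric and an extremal magnetic black hole at infinite separation.

\subsection{Two electric fields and Lie algebras}

Every $2\times2$ matrix $(B_{ss'})$ satisfies the hypothesis of
Theorem 2(i). Take the four-dimensional model of \cite{CCPS2}, with couplings
$e^{-2a\phi}F^2$ and $e^{-2b\phi}\tilde F^2$. Here $B_{12}=(1+ab)/2$. If
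$ab\ge-1$, then $M(q)$ is the extremal mass. If $ab\le-1$, then
\[
 M=\frac{|Q|}{\sqrt{1+a^2}}+\frac{|\tilde Q|}{\sqrt{1+b^2}} .
\]

Now let $(A_{ss'})$ be the Cartan matrix of a semisimple Lie algebra, with
any $n\ge3$. All off-diagonal entries of $B$ are non-positive, so the blocks
are single indices. We obtain the sharp inequality
\[
 \sqrt{E^2-|p|^2}\ \ge\ \frac1{(n-1)\omega}\sum_{s\in S}\frac{|q_s|}{\sqrt{B_{ss}}} .
\]

\section{Conclusions}

We have shown that the Toda-type problem for spherically symmetric black
holes also bounds the mass of initial data without symmetry. The extremal
black hole has the least mass for all charges exactly when the matrix
$(B_{ss'})$ has no negative entry. For the theory (\ref{emd}) this gives the
sharp mass--charge inequality for maximal data and every dilaton coupling,
with a change of form at $a=1$.

Three questions are not settled here. First, for dyonic data on non-maximal
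slices with non-zero Poynting vector we have not improved (\ref{old}).
Second, with three or more charges the signs of $B_{ss'}$ need not have the
block form of Theorem 2(i). In that case we have only the lower bound of
Theorem 1 and the upper bounds of Proposition 4. Third, we have not
classified the data which attain equality.

\small
\begin{thebibliography}{99}

\bibitem{HHRR} D. Harlow, B. Heidenreich, M. Reece and T. Rudelius, The Weak
Gravity Conjecture: A Review, arXiv:2201.08380.

\bibitem{W} E. Witten, {\it Commun. Math. Phys.} {\bf 80}, 381 (1981).

\bibitem{GH} G.W. Gibbons and C.M. Hull, {\it Phys. Lett.} {\bf B 109}, 190
(1982).

\bibitem{GHHP} G.W. Gibbons, S.W. Hawking, G.T. Horowitz and M.J. Perry,
{\it Commun. Math. Phys.} {\bf 88}, 295 (1983).

\bibitem{Ra} S. Raulot, Charged parallel spinors and applications to
mass--charge inequalities, arXiv:2607.05980.

\bibitem{OA} OpenAI, The spacetime Penrose inequality with charge and
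original-data rigidity, preprint (2026), github.com/openai/math.

\bibitem{GKLTT} G.W. Gibbons, D. Kastor, L.A.J. London, P.K. Townsend and
J. Traschen, Supersymmetric Self-Gravitating Solitons, {\it Nucl. Phys.}
{\bf B 416}, 850 (1994); hep-th/9310118.

\bibitem{No} M. Nozawa, On the Bogomol'nyi bound in Einstein-Maxwell-dilaton
gravity, arXiv:1011.0261.

\bibitem{Ras} D. Rasheed, {\it Nucl. Phys.} {\bf B 454}, 379 (1995);
hep-th/9505038.

\bibitem{GGLP} W.-J. Geng, B. Giant, H. L\"u and C.N. Pope, Mass of Dyonic
Black Holes and Entropy Super-Additivity, arXiv:1811.01981.

\bibitem{KLOPV} R. Kallosh, A. Linde, T. Ort\'{\i}n, A. Peet and
A. Van Proeyen, {\it Phys. Rev.} {\bf D 46}, 5278 (1992).

\bibitem{FGK} S. Ferrara, G.W. Gibbons and R. Kallosh, Black Holes and
Critical Points in Moduli Space, hep-th/9702103.

\bibitem{AHR} M. Alim, B. Heidenreich and T. Rudelius, The Weak Gravity
Conjecture and BPS Particles, arXiv:2108.08309.

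\bibitem{CCPS1} S. Cremonini, M. Cveti\v c, C.N. Pope and A. Saha, Long-Range
Forces Between Non-Identical Black Holes With Non-BPS Extremal Limits,
arXiv:2207.00609.

\bibitem{CCPS2} S. Cremonini, M. Cveti\v c, C.N. Pope and A. Saha, Mass and
Force Relations for Extremal E2MD Black Holes, arXiv:2608.05280.

\bibitem{Zh} Y. Zhou, Attraction and repulsion along extremal
Einstein--two-Maxwell--dilaton branches, arXiv:2609.14603.

\bibitem{IM} V.D. Ivashchuk and V.N. Melnikov, Toda p-brane black holes and
polynomials related to Lie algebras, {\it Class. Quantum Grav.} {\bf 17},
2073 (2000).

\bibitem{LMMP} H. L\"u, J. Maharana, S. Mukherji and C.N. Pope,
{\it Phys. Rev.} {\bf D 57}, 2219 (1998); hep-th/9707182.

\bibitem{CSW} M. Chipot, I. Shafrir and G. Wolansky, {\it J. Differential
Equations} {\bf 140}, 59 (1997).

\bibitem{SW} I. Shafrir and G. Wolansky, {\it J. Eur. Math. Soc.} {\bf 7},
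413 (2005).

\bibitem{PS} G. P\'olya and G. Szeg\H o, Isoperimetric Inequalities in
Mathematical Physics (Princeton University Press, 1951).

\bibitem{St} G. Strang, {\it Math. Programming} {\bf 26}, 123 (1983).

\bibitem{BC} R. Bartnik and P.T. Chru\'sciel, Boundary value problems for
Dirac-type equations, {\it J. Reine Angew. Math.} {\bf 579}, 13 (2005);
extended version, math/0307278.

\bibitem{Lee} D.A. Lee, Geometric Relativity (American Mathematical Society,
2019), Chapter 8.

\bibitem{GP} G.W. Gibbons and M.J. Perry, {\it Nucl. Phys.} {\bf B 248}, 629
(1984).

\end{thebibliography}
\end{document}
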